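# The Nisnevich cd-structure on proper modulus pairs is bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyazaki constructed a cd-structure $P_{\mathrm{MV}}$ on the category of proper modulus pairs over a field and proved that it is complete and regular. We prove that it also satisfies Voevodsky's third axiom: it is bounded. The density structure is canonical, and the resulting dimension of a pair is the dimension of its interior.

## 1. Introduction

Voevodsky's theory of cd-structures [V1] rests on three axioms: completeness, regularity and boundedness. The Nisnevich cd-structure satisfies all three [V2]. Let $\mathbf{MSm}$ be the category of proper modulus pairs over a field $k$. The main theorem of Miyazaki [M] gives a complete and regular cd-structure $P_{\mathrm{MV}}$ on $\mathbf{MSm}$. Its topology is subcanonical, and its squares give exact Mayer–Vietoris sequences with transfers.

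**Previous results.** Boundedness is known in categories where blow-ups inside the modulus are not inverted; see [KMSY3, Prop. 1.3.3] and Binda [B]. Once these blow-ups are inverted, codimension is no longer invariant under isomorphism, and Voevodsky's density structure is not available. Later work obtained some consequences of boundedness by other means.

* Kahn and Miyazaki [KaM] proved a cofinality theorem comparing $P_{\mathrm{MV}}$ with its analogue on non-proper pairs.
* Using it, Kahn, Miyazaki, Saito and Yamazaki computed the cohomology of sheaves with transfers [KMSY2, Thm. 2], which therefore vanishes above the dimension. They also proved a Brown–Gersten property for complexes with transfers [KMSY3, §4].
* Kelly and Miyazaki [KeM] proved hypercompleteness for the site of not necessarily proper pairs, by a limit argument over all blow-ups. They explain that they cannot use Voevodsky's proof because "the known cd-structures are not bounded".

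To my knowledge, no bounded cd-structure generating Miyazaki's topology was known. We show that $P_{\mathrm{MV}}$ itself is bounded.

**Theorem 1.** *Let $k$ be any field. There is a density structure $D$ on $\mathbf{MSm}$ such that*

1. *every square in $P_{\mathrm{MV}}$ has a refinement which is reducing for $D$;*
2. *$\dim_D M=\dim M^\circ$ for every nonempty $M\in\mathbf{MSm}$.*

*Consequently $P_{\mathrm{MV}}$ is complete, regular and bounded.*

The category and the squares are exactly those of [M]. We assume neither resolution of singularities nor quasi-projectivity. The proof uses properness in an essential way, and we make no claim about the cd-structure on non-proper pairs.

Voevodsky's general results [V1, Thm. 2.26, Thm. 3.2, Lemma 3.5] now apply directly.

**Corollary 2.** *The following hold for the topology of $P_{\mathrm{MV}}$.*

1. *For every abelian sheaf $F$ on $\mathbf{MSm}/M$, we have $H^n(M,F)=0$ for $n>\dim M^\circ$.*
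2. *A Brown–Gersten functor $(T_q)$ in the sense of [V1, Def. 3.1] is trivial if all $T_q(\emptyset)$ and all the sheafifications of the $T_q$ are trivial.*
3. *Consider simplicial presheaves which send $\emptyset$ to a contractible space and squares of $P_{\mathrm{MV}}$ to homotopy cartesian squares. Every local weak equivalence between two of them is a sectionwise weak equivalence.*

The corollary overlaps with the results recalled above. The new result is Theorem 1.

**Idea of the proof.** To remove a closed set from a proper pair, one increases the modulus along it. We do this in such a way that the new pair determines the old modulus up to finitely many possibilities. More precisely, we construct an intrinsic order $\preceq$ on effective divisors at infinity in which every element has finitely many predecessors (§3). Nevertheless, one can go up arbitrarily far in this order along any closed set (§4). The predecessors of a modulus determine finitely many closed sets. We replace dimension by the number of times a chain of specializations can enter a new one of these sets (§6).

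## 2. Definitions

Schemes are separated and of finite type over $k$. Connected schemes are nonempty. We omit pullbacks of divisors from the notation.

### 2.1. MV-squares

A *modulus pair* $M=(\overline M,M^\infty)$ is a scheme with an effective Cartier divisor whose complement $M^\circ$ is smooth. It is *proper* if $\overline M$ is proper.

A morphism $M\to N$ is a morphism $M^\circ\to N^\circ$ with the following property: the normalized closure $\Gamma$ of its graph in $\overline M\times\overline N$ is proper over $\overline M$, and $M^\infty\ge N^\infty$ on $\Gamma$. In particular, commutativity of a diagram can be checked on interiors. Pulling $M^\infty$ back to a proper modification which is an isomorphism over $M^\circ$ gives an isomorphic pair.

We write $(B,A,Y,M)$ for a commutative square
$$\begin{array}{ccc}B&\longrightarrow&Y\\ \downarrow&&\downarrow\\ A&\longrightarrow&M.\end{array}$$
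An *elementary Nisnevich square* $(W,U,V,X)$ consists of an open $U\subset X$, an étale map $p:V\to X$ which is an isomorphism over $(X\setminus U)_{\rm red}$, and $W=p^{-1}U$.

If $f:Y\to M$ in $\mathbf{MSm}$ is étale on interiors, then $Y\times_MY=Y\sqcup\mathrm{OD}(f)$, where the first summand is the diagonal [M, Thm. 3.1.3]. A square $Q=(B,A,Y,M)$ in $\mathbf{MSm}$ is an *MV-square*, that is, belongs to $P_{\mathrm{MV}}$, if the following hold [M, Def. 4.2.1].

* **(MV1)** $Q$ is cartesian.
* **(MV2)** There are a proper pair $(X,\mu)$, an elementary Nisnevich square $(W,U,V,X)$, and a morphism
$$((W,\mu),(U,\mu),(V,\mu),(X,\mu))\to Q$$
which is an isomorphism on all interiors and on the last corner.
* **(MV3)** $\mathrm{OD}(B\to A)\to\mathrm{OD}(Y\to M)$ is an isomorphism.

### 2.2. Boundedness

We recall [V1, Defs. 2.20–2.22]. A *density structure* assigns to each object $M$ classes $D_0(M)\supset D_1(M)\supset\cdots$ of morphisms to $M$. One requires that $\emptyset\to M$ lie in $D_0(M)$, and that each $D_i$ contain the isomorphisms and be closed under composition. The number $\dim_DM$ is the least $n$ such that $D_{n+1}(M)$ consists of isomorphisms.

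A distinguished square $Q=(B,A,Y,M)$ is *reducing* if the following holds for all $i\geq0$ and all
$$B_0\in D_i(B),\qquad A_0\in D_{i+1}(A),\qquad Y_0\in D_{i+1}(Y).$$
There is a distinguished square $(B',A',Y',M')$ mapping to $Q$ such that $M'\in D_{i+1}(M)$ and the other three components factor through $B_0,A_0,Y_0$.

A *refinement* of $Q$ is a distinguished square with a morphism to $Q$ which is the identity on $M$. A cd-structure is *bounded* if, for some $D$ with all $\dim_DM$ finite, every distinguished square has a reducing refinement.

### 2.3. Divisors at infinity

A *compactification* of a smooth scheme $T$ is a normal proper scheme containing $T$ as a dense open. Compactifications exist by Nagata's theorem, and any two are dominated by a third. Put
$$\operatorname{Div}(T)=\varinjlim_X\ \{\text{Cartier divisors on }X\text{ supported in }X\setminus T\},$$
where $X$ runs through the compactifications. These are the usual Cartier b-divisors at infinity. We say that $X$ *carries* an element if that element comes from $X$. By normality, effectivity can be tested on any such $X$.

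Let $T'\to T$ be étale. By Zariski's main theorem, the normalization of $X$ in $T'$ is a compactification of $T'$, finite over $X$. This gives a pullback $\operatorname{Div}(T)\to\operatorname{Div}(T')$.

Let $v$ be a valuation over $k$ of the function field of a component of $T$. For $\theta\in\operatorname{Div}(T)$, let $v(\theta)$ be the value of a local equation of $\theta$ at the centre of $v$. If $O$ is a normal scheme birational to $T$, we say that $\theta\le\theta'$ *over $O$* if $v(\theta)\le v(\theta')$ whenever $v$ has a centre on $O$. Equivalently, $\theta'-\theta$ is effective on a normal proper modification of $O$ on which both are Cartier divisors.

We use three facts.

* **(F1)** A proper pair $M$ determines $\mu_M\in\operatorname{Div}(M^\circ)$. If $N$ is also proper, an étale map $M^\circ\to N^\circ$ is a morphism $M\to N$ if and only if $\mu_N\le\mu_M$. For an open $O$ of a normal $\overline M$, the corresponding condition for a morphism $(O,M^\infty)\to N$ is that $\mu_N\le\mu_M$ over $O$.
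* **(F2)** For maps which are étale on interiors, $P=M_1\times_NM_2$ has interior $M_1^\circ\times_{N^\circ}M_2^\circ$, and $v(\mu_P)=\max(v(\mu_{M_1}),v(\mu_{M_2}))$ for all $v$.
* **(F3)** Let $C\subset O$ be closed. Suppose that $\theta\le\theta'$ over $O\setminus C$, and that $\rho\ge0$ has support containing the inverse image of $C$. Then $\theta\le\theta'+N\rho$ over $O$ for $N\gg0$.

The first restates the definition of a morphism. The second is [M, Def. 2.2.2, Thm. 2.2.3, Cor. 2.2.5]. The third follows by comparing finitely many coefficients on a normal modification of $O$.

## 3. An order with finitely many predecessors

Let $T$ be smooth and connected of dimension $d\ge1$, and let $\mu\in\operatorname{Div}(T)$ be effective. We identify prime divisors on different compactifications when they define the same valuation.

Call a prime divisor $E$ *essential for $\mu$* if, on some compactification carrying $\mu$, it is a component of $|\mu|$ and $(\mu^{d-1}\cdot E)\ne0$. Apply the projection formula on a common refinement of two compactifications. It shows that an essential $E$ is a prime divisor on *every* compactification carrying $\mu$, with the same intersection number. Hence the set $\operatorname{Ess}(\mu)$ of essential divisors is finite.

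**Definition 3.1.** A *peak* of $\mu$ is a nonzero $\nu\in\operatorname{Div}(T)$ with $0\le\nu\le\mu$ such that, on some compactification carrying $\mu$ and $\nu$:

* **(P1)** $(\mu\cdot C)\neq0$ for every integral curve $C\subset|\nu|$;
* **(P2)** every component of $|\mu|$ which meets $|\nu|$ is essential for $\mu$.

We call such a compactification a *witness*. Write $\lambda\preceq\mu$ if there is a sequence $\lambda=\mu_0,\dots,\mu_n=\mu$ of effective divisors, with $n\ge0$, in which each $\mu_j-\mu_{j-1}$ is a peak of $\mu_j$.

This is a partial order, and $\lambda\preceq\mu$ implies $\lambda\le\mu$. For disconnected $T$ we define it componentwise. In dimension zero, $\operatorname{Div}(T)=0$.

**Lemma 3.2.** *Étale pullback preserves $\preceq$.*

*Proof.* Let $T'\to T$ be étale with $T'$ connected. Let $X$ be a witness for a peak, and let $X'$ be its normalization in $T'$. The finite map $X'\to X$ sends curves onto curves and prime divisors onto prime divisors. By the projection formula, (P1) and (P2) hold on $X'$. ∎

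**Lemma 3.3.** *Two peaks $\nu,\nu'$ of $\mu$ with the same coefficients along $\operatorname{Ess}(\mu)$ are equal.*

*Proof.* Let $X,X'$ be witnesses. Let $\Gamma$ be the normalized closure of $T$ in $X\times X'$, with projections $q,q'$. Put $S=q'^{-1}|\nu'|$.

Suppose $q$ contracts a curve $C\subset S$. Then $(\mu\cdot C)=0$, since $X$ carries $\mu$. As $(q,q')$ is finite, $q'(C)$ is a curve in $|\nu'|$, and this contradicts (P1). So $q|_S$ is finite. Therefore every irreducible component $G$ of $S$ maps onto a prime divisor of $X$. This divisor is a component of $|\mu|$, because $\nu'\le\mu$.

If $G$ is essential, then $\operatorname{ord}_G\nu=\operatorname{ord}_G\nu'>0$, so $q(G)\subset|\nu|$. If another component $G_1$ of $S$ meets $G$, then $q(G_1)$ meets $|\nu|$. So $G_1$ is essential by (P2) on $X$.

The fibres of $q'$ are connected, since $X'$ is normal. Thus each connected component of $S$ is the full inverse image of a connected component of $|\nu'|$. It therefore contains the strict transform of an irreducible component of $|\nu'|$, which is essential by (P2) on $X'$.

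It follows that all components of $S$ are essential. So $\nu$ and $\nu'$ have the same coefficient along each of them, and $\nu'\le\nu$ on $\Gamma$. By symmetry, $\nu=\nu'$. ∎

**Proposition 3.4.** *The set $\{\lambda:\lambda\preceq\mu\}$ is finite.*

*Proof.* By Lemma 3.3, $\mu$ has at most $\prod_{E\in\operatorname{Ess}(\mu)}(1+\operatorname{ord}_E\mu)$ peaks. Put
$$h(\mu)=\sum_{E\in\operatorname{Ess}(\mu)}\operatorname{ord}_E\mu .$$
By induction on $h$, it suffices to show that $h(\mu-\nu)<h(\mu)$ for every peak $\nu$.

Let $X$ be a witness and let $E\in\operatorname{Ess}(\mu-\nu)$. Then $E$ is a component of $|\mu|$ on $X$. If it meets $|\nu|$, it is essential for $\mu$ by (P2). Otherwise
$$(\mu^{d-1}\cdot E)=((\mu-\nu)^{d-1}\cdot E)\ne0.$$
Hence $\operatorname{Ess}(\mu-\nu)\subset\operatorname{Ess}(\mu)$. Since $\nu\ne0$ and its components lie in $\operatorname{Ess}(\mu)$, the strict inequality follows. ∎

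## 4. Going up in the order

Let $X$ be normal and proper, and let $Z\subset X$ be closed and nowhere dense. A *tower over $(X,Z)$* is a sequence
$$X_r\to\dots\to X_1\to X_0=X$$
of proper birational maps of normal schemes, all isomorphisms over $X\setminus Z$, together with effective Cartier divisors $\nu_j$ on $X_j$ (possibly zero), such that:

* **(T1)** $\mathcal O(-\nu_j)$ is ample on $|\nu_j|\subset X_j$;
* **(T2)** on $X_r$, the support of $\sum_j\nu_j$ is the inverse image of $Z$.

We call $X_r$ the *top* of the tower.

**Proposition 4.1.** *There is a tower over every such $(X,Z)$.*

*Proof.* We may assume that $X$ is connected. After a normalized blow-up of $Z$, to which we attach the zero divisor, we have $Z=|t|$ for an effective Cartier divisor $t$. We use the standard properties of relative ampleness in [EGA II, 4.6.13].

*Step 1: the case where $|t|$ has a quasi-projective open neighbourhood $O$.* Choose ample effective divisors $H_1,\dots,H_r$ on $O$ with empty intersection. For example, take the coordinate hyperplanes not containing $O$ in a projective embedding.

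Write $O_j$ for the inverse image of $O$ in $X_j$. We construct $X_j$ and $\nu_j$ inductively, together with a nonnegative integral combination $R_j$ of $\nu_1,\dots,\nu_j$ which is ample for $O_j\to O$. Start with $R_0=0$.

For $a\gg0$, the divisor $aH_j+R_{j-1}$ is ample on $O_{j-1}$. Choose a multiple $h_j$ of it such that $h_j-t$ is ample. The subscheme $t\cap h_j$ is closed in $X_{j-1}$. Let $X_j$ be its normalized blow-up, with exceptional Cartier divisor $e_j$, and put
$$\nu_j=t-e_j,\qquad h_j'=h_j-e_j .$$
These divisors on $O_j$ are effective and disjoint. Both are ample for $O_j\to O_{j-1}$, because $-e_j$ is. So we can take $R_j=\nu_j+cR_{j-1}$ with $c\gg0$.

The relatively ample bundle $\mathcal O(h_j')$ is trivial on $|\nu_j|$. Hence the proper map $|\nu_j|\to O_{j-1}$ is finite. Since $-\nu_j=(h_j-t)-h'_j$, this proves (T1).

For each $j$ we have, on $O_r$,
$$|t|\subset|\nu_j|\cup|h_j|\subset|\nu_1|\cup\dots\cup|\nu_j|\cup|H_j| .$$
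The $H_j$ have no common point, and $\nu_j\le t$. This proves (T2).

*Step 2: the general case.* Cover $X$ by nonempty affine opens $U_1,\dots,U_m$. By Chow's lemma in its blow-up form [RG, Cor. 5.7.14; C, Cor. 2.6], there are ideals $J_a$, trivial on $U_a$, such that $\operatorname{Bl}_{J_a}X$ is projective over $k$.

Let $X'$ be the normalized blow-up of $\prod_a(J_a+\mathcal O(-t))$. Its centre lies in $|t|$. Write
$$(J_a+\mathcal O(-t))\mathcal O_{X'}=\mathcal O(-f_a),\qquad t_a=t-f_a .$$
Then $0\le t_a\le t$, and $t_a=t$ over $U_a$. So $\bigcup_a|t_a|=|t|$ on $X'$.

We have $J_a\mathcal O_{X'}=J'_a\cdot\mathcal O(-f_a)$ for an ideal $J'_a$ with $J_a'+\mathcal O(-t_a)=\mathcal O_{X'}$. Thus $J_a$ becomes invertible on an open neighbourhood $O^{(a)}$ of $|t_a|$. The quasi-projective map $O^{(a)}\to X$ therefore factors through $\operatorname{Bl}_{J_a}X$. Hence $O^{(a)}$ is quasi-projective over $\operatorname{Bl}_{J_a}X$, and so over $k$. The same is true of its inverse image under further normalized blow-ups.

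Apply Step 1 to $t_1$, then to the pullback of $t_2$, and so on. Concatenating these towers with $X'\to X$ gives the result. ∎

The phrase "for $0\ll N_1\ll\dots\ll N_r$" means that $N_1$ is large enough, that $N_2$ is large enough in terms of $N_1$, and so on. Finitely many requirements of this form can be met simultaneously.

**Lemma 4.2.** *Let $X$ be a compactification of $T$ carrying an effective $\lambda$, and let $Z\subset X\setminus T$ be closed. For any tower over $(X,Z)$,*
$$\lambda\preceq\lambda+N_1\nu_1+\dots+N_r\nu_r\qquad\text{for }0\ll N_1\ll\dots\ll N_r .$$

*Proof.* We may assume that $T$ is connected, of dimension $d$. By induction it suffices to prove the following. If $\lambda$ and $\nu\ne0$ are effective divisors on one compactification and $-\nu$ is ample on $|\nu|$, then $N\nu$ is a peak of $\lambda+N\nu$ for $N\gg0$.

For large $N$, the divisor $-(\lambda+N\nu)$ is ample on $|\nu|$. This gives (P1).

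Let $E$ be one of the finitely many components of $|\lambda|\cup|\nu|$ which meet $|\nu|$. The number $((\lambda+N\nu)^{d-1}\cdot E)$ is a polynomial in $N$, and the coefficient of $N^{d-1}$ is $(\nu^{d-1}\cdot E)$. If $E\subset|\nu|$, this coefficient is nonzero by ampleness. Otherwise $d\geq 2$, and $\nu\cdot E$ is a nonzero effective $(d-2)$-cycle on $|\nu|$, so the coefficient is again nonzero by ampleness. This gives (P2) for $N\gg0$. ∎

**Remark 4.3 (transport of towers).** Let $X^+$ be normal and proper, and let $Z^+\subset X^+$ be closed. Suppose that $Z^+$ has an open neighbourhood $O$ with an étale map $g:O\to X$ such that $g^{-1}(Z)=Z^+$ maps isomorphically to $Z$, with reduced structures. Then a tower over $(X,Z)$ induces a tower over $(X^+,Z^+)$: pull it back to $O$ and glue with $X^+\setminus Z^+$. The reduced schemes $|\nu_j|$ and the line bundles on them do not change.

## 5. Standard MV-squares

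Let $M=(X,\mu)$ be a proper pair with $X$ normal and connected. Let $(W,U,V,X)$ be an elementary Nisnevich square with $U\neq\emptyset$ and étale map $p:V\to X$. Write $U^\circ,V^\circ,W^\circ$ for the inverse images of $M^\circ$.

Let $\pi:\overline V\to X$ be the normalization of $X$ in $V$. It is finite and contains $V$ as a dense open. Put
$$Z=X\setminus U,\qquad Z_1=p^{-1}(Z),\qquad Z_2=\overline V\setminus V ,$$
with reduced structures. Since $Z_1\cong Z$ is proper, it is closed in $\overline V$. Thus $Z_1$ and $Z_2$ are disjoint nowhere dense closed subsets of $\overline V$, and the complement of their union is $W$.

The next proposition is a variant of the compactification results of Kahn and Miyazaki [KaM]. We need the additional property (S1), so we give a direct construction.

**Proposition 5.1.** *For $O=U,V,W$, let $\theta_O\in\operatorname{Div}(O^\circ)$ satisfy $\theta_O\le\mu$ over $O$. Then there is an MV-square $(B,A,Y,M)$ with interior $(W^\circ,U^\circ,V^\circ,M^\circ)$ such that:*

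* **(S1)** *$\mu\preceq\mu_A$, $\mu\preceq\mu_Y$ and $\mu\preceq\mu_B$;*
* **(S2)** *the supports of $\mu_A-\mu$, $\mu_Y-\mu$ and $\mu_B-\mu$ are the inverse images of $Z$, $Z_2$ and $Z_1\cup Z_2$ respectively;*
* **(S3)** *$\theta_U\le\mu_A$, $\theta_V\le\mu_Y$ and $\theta_W\le\mu_B$.*

An MV-square with this interior which satisfies (S1) and (S2) will be called *standard*.

*Proof.* Choose a tower $(\nu_j)$ over $(X,Z)$. Transport it to a tower $(\nu_j^1)$ over $(\overline V,Z_1)$, with top $\overline V_1$. Put
$$\alpha=\sum N_j\nu_j,\qquad \alpha_1=\sum N_j\nu^1_j.$$
Then $\alpha_1=\alpha$ over $V$, and $\alpha_1=0$ over $\overline V\setminus Z_1$. By Lemma 4.2 and (F3), we can choose the $N_j>0$ so that

* $\mu\preceq\mu+\alpha$ on $U^\circ$, and $\mu\preceq\mu+\alpha_1$ on $W^\circ$;
* $\theta_U\le\mu+\alpha$ everywhere, and $\theta_W\le\mu+\alpha_1$ over $V$.

Next choose a tower $(\eta_l)$ over $(\overline V,Z_2)$, and transport it to $(\overline V_1,Z_2)$. Put $\beta=\sum N'_l\eta_l$. By Lemma 4.2 for these two towers and by (F3), we can choose the $N_l'>0$ so that

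* $\mu\preceq\mu+\beta$ on $V^\circ$, and $\mu+\alpha_1\preceq\mu+\alpha_1+\beta$ on $W^\circ$;
* $\theta_V\le\mu+\beta$ and $\theta_W\le\mu+\alpha_1+\beta$.

Since $\alpha=0$ over $W$, (F3) also lets us arrange that
$$\alpha\le\beta\quad\text{over }\overline V\setminus Z_1. \tag{1}$$

Define $A,Y,B$ on the tops of the corresponding towers by
$$\mu_A=\mu+\alpha,\qquad\mu_Y=\mu+\beta,\qquad\mu_B=\mu+\alpha_1+\beta .$$
They have the required interiors and satisfy (S1)–(S3).

For every valuation $v$,
$$v(\alpha_1+\beta)=\max(v(\alpha),v(\beta)). \tag{2}$$
Indeed, over $V$ we have $\beta=0$ and $\alpha_1=\alpha$. Over $\overline V\setminus Z_1$ we have $\alpha_1=0$ and (1). By (F1) and (F2), $(B,A,Y,M)$ is therefore a cartesian square. The given Nisnevich square verifies (MV2).

It remains to prove (MV3). Since $p$ is an isomorphism over $Z$, both off-diagonal pairs have interior
$$(V^\circ\times_{M^\circ}V^\circ)\setminus\Delta.$$
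Let $p_1,p_2$ be its projections, and let $v$ be a valuation of one of its function fields. By (F2) and (2), the two moduli agree provided that
$$v(\alpha)\le\max\big(v(p_1^*\beta),v(p_2^*\beta)\big).$$
The projections extend to maps $g_1,g_2:\operatorname{Spec}\mathcal O_v\to\overline V$ with $\pi g_1=\pi g_2$. If one of them sends the closed point outside $Z_1$, the inequality follows from (1).

Otherwise $(g_1,g_2)$ maps to $V\times_XV$, and the closed point lands over $Z$, hence in the diagonal. The diagonal is open, so the generic point also lands in it. This contradicts the choice of $v$. ∎

## 6. The density structure

Let $\mathcal F$ be a finite family of closed subsets of a scheme $X$. An *$\mathcal F$-chain of length $n$* is a chain of specializations $x_0\rightsquigarrow\dots\rightsquigarrow x_n$ such that, for each $l\geq1$, some member of $\mathcal F$ contains $x_l$ but not $x_{l-1}$. For a closed $F\subset X$, let $\delta(F;\mathcal F)$ be the greatest length of an $\mathcal F$-chain in $F$. Put $\delta(\emptyset;\mathcal F)=-\infty$.

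**Lemma 6.1.**

1. *We have $\delta(F;\mathcal F)\le\dim F$, and enlarging $\mathcal F$ does not decrease $\delta$. The value of $\delta$ on a finite union of closed sets is the maximum of its values on them.*
2. *If $g:X'\to X$ is proper and $F'\subset X'$ is closed, then $\delta(F';g^{-1}\mathcal F)=\delta(gF';\mathcal F)$.*
3. *If $C\in\mathcal F$, then $\delta(\overline{F\setminus C}\cap C;\mathcal F)\le\delta(F;\mathcal F)-1$.*

*Proof.* For (1), a chain lies in any closed set containing its first point; the rest is immediate.

For (2), chains in $F'$ map to chains in $gF'$. Conversely, lift the first point of a chain to $F'$, and then lift the specializations successively along the closed map $g|_{F'}$.

For (3), the generic points of $\overline{F\setminus C}$ lie in $F\setminus C$. So any chain in $\overline{F\setminus C}\cap C$ can be lengthened by putting one of them in front. ∎

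Let $M$ be a proper pair with connected interior. By Proposition 3.4, the set
$$\mathcal A(M)=\{\lambda\in\operatorname{Div}(M^\circ):\lambda\preceq\mu_M\}$$
is finite. On a compactification carrying all its elements, put
$$\mathcal F_M=\{\,|\lambda-\lambda'| : \lambda,\lambda'\in\mathcal A(M),\ \lambda\ge\lambda'\,\}.$$
This family is compatible with inverse images.

Let $T\subset M^\circ$ be a dense open and let $t\in\operatorname{Div}(T)$ be effective. Put
$$\delta_M(t)=\delta(|t|;\mathcal F_M),$$
computed on any compactification of $T$ carrying $t$ and $\mathcal A(M)$. By Lemma 6.1(2), this does not depend on the compactification.

Suppose that $N\to M$ is étale on interiors, that $N^\circ$ is connected, and that $\mu_M\preceq\mu_N$. Then Lemma 3.2 and transitivity of $\preceq$ give:
$$\text{the inverse image of }\mathcal F_M\text{ is a subfamily of }\mathcal F_N. \tag{3}$$

**Definition 6.2.** Let $D_0(M)$ consist of all morphisms to $M$. For $i\ge1$ and $M^\circ$ connected of dimension $d$, let $D_i(M)$ consist of the morphisms $M'\to M$ such that $M'^\circ\to M^\circ$ is a dense open immersion and
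$$\mu_M\preceq\mu_{M'},\qquad\delta_M(\mu_{M'}-\mu_M)\le d-i .$$
For general $M$, impose these conditions over each connected component of $M^\circ$.

Let $M'\to M$ be a dense open immersion on interiors. On a compactification of $M'^\circ$ dominating $\overline M'$ and $\overline M$, we have:
$$\text{every point over }M^\circ\setminus M'^\circ\text{ lies in }|\mu_{M'}-\mu_M|. \tag{4}$$
Indeed, such a point lies in $|\mu_{M'}|$ and not in $|\mu_M|$.

**Proposition 6.3.** *$D$ is a density structure, and $\dim_DM=\dim M^\circ$ for $M\neq\emptyset$.*

*Proof.* We may assume that $M^\circ$ is connected, of dimension $d$. The only axiom needing proof is closure under composition for $i\geq1$.

Let $M''\to M'\to M$ be in $D_i$, with moduli $\mu'',\mu',\mu$. Then $\mu\preceq\mu''$ by Lemma 3.2, and $|\mu''-\mu|=|\mu''-\mu'|\cup|\mu'-\mu|$. By (3) and Lemma 6.1(1),
$$\delta_M(\mu''-\mu)\le\max\big(\delta_{M'}(\mu''-\mu'),\ \delta_M(\mu'-\mu)\big)\le d-i .$$

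If $M'\in D_{d+1}(M)$, then $|\mu_{M'}-\mu_M|$ is empty. By (4) and (F1), $M'\to M$ is an isomorphism.

Finally, $D_d(M)$ contains a non-isomorphism. For $d=0$, take $\emptyset\to M$. For $d\ge1$, choose a compactification $X$ carrying $\mathcal A(M)$, a closed point $x\in M^\circ$, and a tower over $(X,\{x\})$. Lemma 4.2 gives a pair $M'$ with interior $M^\circ\setminus\{x\}$ and $\mu_M\preceq\mu_{M'}$. By Lemma 6.1(2), $\delta_M(\mu_{M'}-\mu_M)=0$. ∎

## 7. Standard squares are reducing

The argument follows the pattern of Voevodsky's proof for schemes [V2], with $\delta$ in place of dimension.

**Proposition 7.1.** *In the setting of §5, assume that $X$ carries $\mathcal A(M)$. Then every standard square $Q=(B,A,Y,M)$ is reducing.*

*Proof.* Let $d=\dim X$. Every component of $A^\circ$, $Y^\circ$ and $B^\circ$ has dimension $d$. Take $i\ge0$ and
$$A_0\in D_{i+1}(A),\qquad Y_0\in D_{i+1}(Y),\qquad B_0\in D_i(B).$$

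*Step 1: the closed sets to be avoided.* Let $F_A\subset X$ and $F_Y,F_B\subset\overline V$ be the images of
$$|\mu_{A_0}-\mu_A|,\qquad|\mu_{Y_0}-\mu_Y|,\qquad|\mu_{B_0}-\mu_B| ,$$
taken from compactifications dominating $X$ or $\overline V$. If $i=0$, put $F_B=\overline V$ instead. By (4) and (S2),
$$\begin{aligned}
U^\circ\setminus F_A&\subset A_0^\circ,&\qquad \mu_{A_0}&=\mu\ \text{ over }U\setminus F_A,\\
V^\circ\setminus F_Y&\subset Y_0^\circ,& \mu_{Y_0}&=\mu\ \text{ over }V\setminus F_Y,\\
W^\circ\setminus F_B&\subset B_0^\circ,& \mu_{B_0}&=\mu\ \text{ over }W\setminus F_B.
\end{aligned}\tag{5}$$
For $i=0$ the last line is vacuous, and the corner $B'$ constructed below is empty.

By (S1), (3) and Lemma 6.1(1),(2),
$$\delta(F_A;\mathcal F_M)\le d-i-1,\qquad\delta(\pi F_Y;\mathcal F_M)\le d-i-1 .$$

On $\overline V$, put $\mathcal F=\pi^{-1}\mathcal F_M\cup\{Z_1\cup Z_2\}$. On each component of $B$, the inverse image of $\mathcal F$ is a subfamily of $\mathcal F_B$. For $\pi^{-1}\mathcal F_M$ this is (3). The inverse image of $Z_1\cup Z_2$ is $|\mu_B-\mu|$ by (S2), and this belongs to $\mathcal F_B$ because $\mu\preceq\mu_B$. Hence
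$$\delta(F_B;\mathcal F)\le d-i.$$
For $i=0$ the same bound holds because $\dim\overline V\le d$.

Let $G$ be the closure of $F_B\cap W$ in $\overline V$. Lemma 6.1(3) gives $\delta(G\cap Z_1;\mathcal F)\le d-i-1$. Therefore the closed set
$$\Sigma=F_A\cup\pi(F_Y)\cup\pi(G\cap Z_1)\subset X$$
satisfies
$$\delta(\Sigma;\mathcal F_M)\le d-i-1. \tag{6}$$
It is nowhere dense, since each of its three parts has dimension less than $d$.

*Step 2: a new Nisnevich square.* Give $G$ its reduced structure. Let $K\subset Z$ correspond to the scheme-theoretic intersection $G\cap Z_1$ under $Z_1\cong Z$. Then $K$ is supported in $\Sigma$, and $p^{-1}K=G\cap Z_1$ as schemes.

Let $X^+$ be the normalized blow-up of $X$ along $K$. Choose a tower $(\nu_j)$ over $X^+$ and the inverse image of $\Sigma$, with top $X'$. The map $\sigma:X'\to X$ is an isomorphism over $X\setminus\Sigma$.

Let $Z'\subset X'$ be the reduced closure of $Z\setminus\Sigma$. Let $G'\subset V\times_XX'$ be the closure of $(G\cap V)\setminus p^{-1}\Sigma$. Since $Z'$ maps to $Z$, its inverse image $Z_1'\subset V\times_XX'$ maps isomorphically to $Z'$. In particular, $Z'_1$ is the closure of $Z_1\setminus p^{-1}\Sigma$.

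The map $V\times_XX'\to V$ factors through the blow-up of $G\cap Z_1$. In that blow-up, the strict transforms of $G\cap V$ and $Z_1$ are disjoint. Hence $G'\cap Z_1'=\emptyset$. It follows that
$$U'=X'\setminus Z',\qquad V'=(V\times_XX')\setminus G',\qquad W'=U'\times_{X'}V'$$
form an elementary Nisnevich square over $X'$, with $U'\ne\emptyset$.

The parts of $U',V',W'$ lying over $X\setminus\Sigma$ are open subsets of
$$U\setminus F_A,\qquad V\setminus F_Y,\qquad W\setminus F_B \tag{7}$$
respectively.

*Step 3: the new modulus.* Put $\rho=\sum N_j\nu_j$ with all $N_j>0$, and let $M'=(X',\mu+\rho)$. Its interior is $M^\circ\setminus\Sigma$. By (5) and (7), the inverse images of this interior in $U',V',W'$ are open subsets of $A_0^\circ,Y_0^\circ,B_0^\circ$.

The support of $\rho$ is $\sigma^{-1}\Sigma$. By Lemma 4.2, together with (5), (7) and (F3), we can choose the $N_j$ so that $\mu\preceq\mu+\rho$ and
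$$\mu_{A_0}\le\mu+\rho\ \text{ over }U',\qquad\mu_{Y_0}\le\mu+\rho\ \text{ over }V',\qquad\mu_{B_0}\le\mu+\rho\ \text{ over }W' .$$
By (6) and Lemma 6.1(2), $\delta_M(\rho)\le d-i-1$. Thus $M'\in D_{i+1}(M)$.

Apply Proposition 5.1 to $M'$ and $(W',U',V',X')$, taking for the three divisors $\theta$ the restrictions of $\mu_{A_0},\mu_{Y_0},\mu_{B_0}$. By (S3) and (F1), we obtain an MV-square $(B',A',Y',M')$ with morphisms
$$A'\to A_0,\qquad Y'\to Y_0,\qquad B'\to B_0.$$
The resulting maps to the corners of $Q$ are the inclusions on interiors, so they form a morphism of squares. ∎

**Proof of Theorem 1.** Part (2) is Proposition 6.3. For (1), let $Q=(B,A,Y,M)$ be an MV-square. Both MV-squares and the classes $D_i$ are compatible with decompositions into disjoint unions. So we may assume that $M^\circ$ is connected.

Choose $(W,U,V,X)$ and $\mu$ as in (MV2). Since $\mathcal A(M)$ is finite, some compactification of $M^\circ$ dominates $X$ and carries $\mathcal A(M)$. After base change we may assume that it is $X$.

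Suppose $U=\emptyset$. Then $V\cong X$, so $A=B=\emptyset$ and $Y\cong M$. The square $Q$ is itself reducing: given $Y_0$, use the MV-square $(\emptyset,\emptyset,Y_0,Y_0)$.

Suppose $U\ne\emptyset$. By (MV2) and (F1), Proposition 5.1 applies with
$$(\theta_U,\theta_V,\theta_W)=(\mu_A,\mu_Y,\mu_B).$$
The resulting standard square refines $Q$ by (S3), and it is reducing by Proposition 7.1.

Thus $P_{\mathrm{MV}}$ is bounded. It is complete and regular by [M, Thms. 4.3.1 and 4.4.1]. ∎
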